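\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\be{\mathbf e}
\newcommand\mA{\mathbf m}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[An epidemic model in heterogeneous and random media]{The spreading speed of a degenerate epidemic model with nonlocal diffusion and free boundaries in heterogeneous and random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlocal free boundary epidemic model of Zhao, Zhang, Li and Du with coefficients that depend on space. No periodicity is imposed, and the local reproduction number may fall below one. Suppose that the disease can persist, uniformly, on all intervals of some fixed length. If the dispersal kernel $J$ has a finite first moment, we prove that there is exactly one semi-wave, and that every spreading solution converges to it after a delay whose order we determine. Otherwise spreading is accelerated. This gives the spreading speed in periodic, almost periodic and stationary ergodic media. In media with independent cells, the deviation of the front from linear motion satisfies a functional central limit theorem if and only if $\int_R^\infty J=o(R^{-3/2})$. For compactly supported $J$, a deterministic speed exists in ergodic media even when low-risk regions are arbitrarily long. This speed can be zero, and we find an explicit transition from linear spreading to spreading like $t^{\kappa+o(1)}$ with $\kappa<1$.
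\end{abstract}

\maketitle

\section{Introduction}

How fast an infected region expands is a basic question of spatial epidemiology. In real habitats, high-risk sites alternate with low-risk ones, usually in an irregular way. In this paper we answer the question in such habitats for an epidemic model with nonlocal diffusion and free boundaries.

The model goes back to the system
\[
u'=-au+cv,\qquad v'=-bv+G(u),
\]
used by Capasso and Paveri-Fontana \cite{CP} for cholera. Here $u$ is the density of the infectious agents and $v$ that of the infective humans. The agents die at rate $a$ and are shed at rate $c$, while humans are infected at rate $G(u)$ and recover at rate $b$. Following Du and Lin \cite{DL}, Ahn, Baek and Lin \cite{ABL} let the agents diffuse in an interval whose ends obey the Stefan condition. Zhao, Zhang, Li and Du \cite{ZZLD} made the diffusion nonlocal, using the free boundary condition of \cite{CDLL,CQW}. With coefficients depending on $x$, their problem reads
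\begin{equation}\label{FB}
\begin{cases}
u_t=d\displaystyle\int_{g(t)}^{h(t)}J(x-y)u(t,y)dy-du-a(x)u+c(x)v,& g(t)<x<h(t),\\
v_t=-b(x)v+G(x,u),& g(t)<x<h(t),\\
u=v=0,& x\in\{g(t),h(t)\},\\
h'(t)=\mu\displaystyle\int_{g(t)}^{h(t)}\int_{h(t)}^{\infty}J(x-y)u(t,x)dydx,\\
g'(t)=-\mu\displaystyle\int_{g(t)}^{h(t)}\int_{-\infty}^{g(t)}J(x-y)u(t,x)dydx
\end{cases}
\end{equation}
for $t>0$, with constants $d,\mu>0$. The initial functions $u_0,v_0$ are continuous on $[g_0,h_0]=[g(0),h(0)]$, positive inside and zero at the ends. We write $w=(u,v)$ and extend $w$ by zero outside $[g(t),h(t)]$. A solution \emph{spreads} if $h(t)-g(t)\to\infty$. We always assume
\begin{itemize}
\item[\textbf{(J):}] $J$ is continuous, bounded, even and nonnegative, $J(0)>0$ and $\int_\R J=1$.
\end{itemize}

For constant coefficients, \cite{ZZLD} proved a spreading-vanishing dichotomy and left the spreading speed open. Extending the scalar result of Du, Li and Zhou \cite{DLZ}, Du and Ni \cite{DN1} showed that the speed is finite exactly when
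\begin{itemize}
\item[\textbf{(J1):}] $\int_0^\infty xJ(x)dx<\infty$,
\end{itemize}
and that it is then the speed of a travelling semi-wave. Under further hypotheses on the reaction terms, they proved that the lag behind this wave is bounded if $J$ has a second moment, and they found its order when $J\asymp|x|^{-\gamma}$ with $2<\gamma\le3$; see \cite{DN0,DN3}.

These arguments rest on a wave profile of one variable, which does not exist in a heterogeneous habitat. For scalar equations with \emph{local} diffusion and the Stefan condition, speeds and semi-waves are known in periodic media \cite{DLi,DDL} and almost periodic media \cite{Li}; see also \cite{LZ}. For nonlocal diffusion with free boundaries, Cheng and Yuan \cite{CY} studied coefficients almost periodic in time, and spreading-vanishing thresholds in heterogeneous habitats are the subject of \cite{BV,WZ}. To our knowledge, the existence of a spreading speed has remained open even in spatially periodic habitats.

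We call $(a,b,c,G)$ a \emph{medium} and always assume
\begin{itemize}
\item[\textbf{(G1):}] $a,b,c$ are bounded and uniformly continuous with positive infima; $G(x,0)=0$, $G_u\ge0$, $\inf_xG_u(x,0)>0$, and $G_u$ is bounded and uniformly continuous on $\R\times[0,N]$ for each $N$;
\item[\textbf{(G2):}] $\partial_u(G/u)$ has a negative supremum on $\R\times[1/N,N]$ for each $N>1$, and $c\,G(\cdot,A_0)\le abA_0$ for some constant $A_0>0$.
\end{itemize}
A typical choice is $G=\alpha(x)u/(1+u)$. Put
\[
R_0(x)=\frac{c(x)G_u(x,0)}{a(x)b(x)},\qquad \theta(x)=a(x)\big(R_0(x)-1\big).
\]
Persistence on a bounded interval $I$ is governed by the sign of
\[
\lambda(I)=\sup_{\|\phi\|_{L^2(I)}=1}\Big\{d\int_I\int_IJ(x-y)\phi(x)\phi(y)dydx-d+\int_I\theta\phi^2dx\Big\},
\]
which is nondecreasing in $I$. Our first four theorems assume
\begin{itemize}
\item[\textbf{(H):}] $\inf_{y\in\R}\lambda([y,y+L])>0$ for some $L\ge1$.
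\end{itemize}
This holds if $\inf R_0>1$, but it allows regions where $R_0<1$. In a periodic or almost periodic medium it only says that $\lambda(I)>0$ for one interval $I$.

Under \textbf{(J1)}, a \emph{semi-wave} is a pair $(w_*,h_*)$ that solves \eqref{FB} for all $t\in\R$ with $g\equiv-\infty$ (the conditions at $g$ being dropped), such that $w_*=(u_*,v_*)$ is bounded, continuous and nonnegative, and $\inf h_*'>0$.

We state our results for the right front. Reflection gives those for the left front.

\begin{theorem}[Existence and uniqueness of the semi-wave]\label{T1}
In every medium satisfying {\bf (H)}, and for every kernel satisfying {\bf (J1)}, there is a semi-wave, and it is unique up to translation in $t$. The first two equations of \eqref{FB}, posed on $\R$, have a unique bounded continuous steady state $p$ with positive infimum, and $w_*(t,x)-p(x)\to0$ uniformly as $h_*(t)-x\to\infty$.
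\end{theorem}

We normalise $h_*(0)=0$ and set
\[
T_*=h_*^{-1},\qquad \tau=T_*',\qquad \bar J(s)=\int_s^\infty J(y)dy,\qquad \Lambda(t)=\int_0^\infty\min\{s,t\}\bar J(s)ds .
\]

\begin{theorem}[Convergence or acceleration]\label{T2}
Assume {\bf (H)} and let $(w,g,h)$ be a spreading solution.
\begin{itemize}
\item[(i)] If {\bf (J1)} fails, then $h(t)/t\to\infty$.
\item[(ii)] If {\bf (J1)} holds, define the delay $S(t)$ by $h(t)=h_*(t-S(t))$. Then, as $t\to\infty$,
\[
S'(t)\to0\quad\text{and}\quad\sup_{x\ge0}|w(t,x)-w_*(t-S(t),x)|\to0 .
\]
If $\int x^2J(x)dx<\infty$, then $S(t)$ has a finite limit. Otherwise $S(t)\to\infty$, and $C^{-1}\Lambda(t)\le S(t)\le C\Lambda(t)$ for some $C$ and all large $t$.
\end{itemize}
\end{theorem}

Under \textbf{(H)}, every solution with $h_0-g_0\ge L$ spreads (Corollary \ref{spread}).

For a random medium, the constants and moduli of continuity in \textbf{(G1)}, \textbf{(G2)} and, when assumed, \textbf{(H)} are required to be deterministic. The medium is \emph{ergodic} if its law is invariant and ergodic under the translations of $\R$. It has \emph{independent cells} if there are i.i.d.\ variables $(\omega_j)_{j\in\mathbb Z}$ and an integer $l\ge0$ such that its restriction to $[j,j+1]$, translated to $[0,1]$, is a fixed measurable function of $(\omega_{j-l},\dots,\omega_{j+l})$. Such a medium becomes ergodic after a uniform random shift in $[0,1]$.

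\begin{theorem}[Spreading speed]\label{T3}
Assume {\bf (H)} and {\bf (J1)}. If the medium is periodic, almost periodic (locally uniformly in $u$) or ergodic, then so is $\tau$, and every spreading solution satisfies (almost surely, in the last case)
\[
\lim_{t\to\infty}\frac{h(t)}t=c^*:=\frac1{\langle\tau\rangle}\in(0,\infty),
\]
where $\langle\tau\rangle$ is the mean value of $\tau$. If the medium has period $\ell$, then $w_*(t+\ell/c^*,x+\ell)=w_*(t,x)$.
\end{theorem}

\begin{theorem}[Fluctuations of the front]\label{T4}
Assume {\bf (H)} and {\bf (J1)}, let the medium have independent cells, and fix initial data with $h_0-g_0\ge L$. There is $\sigma_*\ge0$, independent of the data, such that
\[
\Big(\frac{h(nt)-c^*nt}{\sqrt n}\Big)_{t\ge0}\Longrightarrow(\sigma_*B_t)_{t\ge0}\quad\text{as } n\to\infty,
\]
where $B$ is a standard Brownian motion, if and only if
\begin{equation}\label{tail}
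\bar J(R)=o(R^{-3/2})\quad\text{as }R\to\infty .
\end{equation}
If \eqref{tail} fails, then $(h(n)-c^*n)/\sqrt n$ converges to no symmetric law.

Moreover, $\sigma_*>0$ in the following monotone case: $\omega_0$ is real and not a.s.\ constant, $a,b$ are nonincreasing and $c,G$ are nondecreasing in $\omega_0$, and each increase of $\omega_0$ strictly increases $R_0$ somewhere.
\end{theorem}

Condition \textbf{(H)} fails in a medium with arbitrarily long low-risk regions. The last two theorems do without it.

\begin{theorem}[Spreading speed in general ergodic media]\label{T5}
Let $J$ have compact support, and let the medium be ergodic with $\mathbb P(\lambda(I)>0)>0$ for some bounded interval $I$. There is a deterministic $c^*\in[0,\infty)$ such that, almost surely, every spreading solution satisfies $h(t)\to\infty$ and $h(t)/t\to c^*$.
\end{theorem}

To see when $c^*=0$, consider a \emph{patchy medium}. It consists of patches $I_k=[y_k,y_k+L]$, $k\in\mathbb Z$, with $L\ge1$ and $\inf_k\lambda(I_k)>0$, separated by gaps of lengths $\ell_k=y_{k+1}-y_k-L\ge0$. In all gaps the medium equals the same $x$-independent $(\tilde a,\tilde b,\tilde c,\tilde G)$, with $\tilde G\in C^2$ and $\theta=\tilde\theta<0$.

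\begin{theorem}[Sublinear spreading]\label{T6}
Let $J$ have compact support and define $\nu>0$ by $d\int J(y)e^{\nu y}dy=d-\tilde\theta$. In a patchy medium, for each spreading solution there is $C$ such that
\[
C^{-1}\sum_{k=0}^{n-1}e^{\nu\ell_k}\le h^{-1}(y_n)\le C\sum_{k=0}^{n-1}e^{\nu\ell_k}\quad\text{for all large }n .
\]
If the patches are identical and $(y_k)$ is a stationary renewal process with gaps distributed as $\ell$, then $c^*>0$ if and only if $\E e^{\nu\ell}<\infty$. If moreover $\mathbb P(\ell>s)=e^{-\alpha s}$, then almost surely
\[
\lim_{t\to\infty}\frac{\log h(t)}{\log t}=\min\Big\{1,\frac\alpha\nu\Big\}.
\]
\end{theorem}

\begin{remark}{\rm
Theorem \ref{T1} contrasts with the Fisher-KPP equation without free boundary, where a localised heterogeneity can destroy all transition fronts \cite{NRRZ}. The free boundary makes \eqref{FB} behave like an ignition equation, for which fronts exist and are stable in general media \cite{NR,MNRR}.}
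\end{remark}

\begin{remark}{\rm
For $J\asymp|x|^{-\gamma}$, the speed is finite when $\gamma>2$ and the delay is bounded when $\gamma>3$, as for constant coefficients. Theorem \ref{T4} adds the critical exponent $\gamma=5/2$, at which the delay and the random fluctuations have the same size. The transition in Theorem \ref{T6} resembles the zero-speed regime of random walks in random environments \cite{KKS}. We do not treat kernels of unbounded support when \textbf{(H)} fails, nor the rate of acceleration in Theorem \ref{T2}(i).}
\end{remark}

Our main idea is to compare two solutions when their fronts are at the same \emph{place}. The difference of their arrival times then solves a linear renewal equation whose kernel is nonnegative and decays exponentially, even if $J$ has a heavy tail (Lemma \ref{key}). Such an equation forgets its past, and Theorems \ref{T1}--\ref{T4} are derived from this. The passage from stability of a front to an invariance principle follows an idea of Nolen \cite{No} for local bistable and ignition equations; see \cite{DS} for Fisher-KPP fronts. The subadditive ergodic theorem, which we need for Theorem \ref{T5}, was applied to ignition fronts in \cite{NR}.

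Section 2 contains the basic estimates, and Section 3 proves Theorem \ref{T1}. Theorems \ref{T2}--\ref{T4} are proved in Section 4, and Theorems \ref{T5} and \ref{T6} in Section 5.

\section{Global existence and basic estimates}

Inequalities between vectors hold componentwise, and superscripts $1,2$ denote components. Constants may depend on $d,\mu,J$ and on the bounds and moduli in our hypotheses. Put $G=0$ for $u<0$, so that $G(x,\cdot)$ is nondecreasing with Lipschitz constant $G_u(x,0)$. Let
\begin{gather*}
f(x,w)=\big(-(d+a)u+cv,\ -bv+G(x,u)\big),\qquad \be=(1,0),\\
J_I\phi=J*(1_I\phi),\qquad K=d+\sup a+\sup b,\qquad \mA_A=A\,(1,a/c).
\end{gather*}
Fix $r\in(0,1/2]$ such that $J>0$ on $[-3r,3r]$. Problem \eqref{FB} becomes
\begin{equation}\label{ODE}
\begin{gathered}
w_t=f(x,w)+d\,1_{(g,h)}(J*u)\be,\\
h'=\mu\int_\R\bar J(h-x)u\,dx,\qquad -g'=\mu\int_\R\bar J(x-g)u\,dx .
\end{gathered}
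\end{equation}
A \emph{supersolution} is a triple $(w,g,h)$, with $w$ bounded, nonnegative and zero outside $[g,h]$, that satisfies \eqref{ODE} with $\ge$ in place of $=$. For a \emph{subsolution} we use $\le$. All functions are locally Lipschitz in $t$.

\begin{lemma}\label{comp}
{\rm (i)} Let $I$ be an interval and $\chi(t,x)\in\{0,1\}$ be measurable. Let $w^\pm$ be bounded, with
\[
\pm\big[w^\pm_t-f(x,w^\pm)-d\chi(J*u^\pm)\be\big]\ge0\quad\text{on }I,
\]
and $u^-\le u^+$ on $(I+\operatorname{supp}J)\setminus I$. If $w^-\le w^+$ on $I$ at $t=0$, then this holds for $t>0$.

{\rm (ii)} Let $(w^-,g^-,h^-)$ be a subsolution and $(w^+,g^+,h^+)$ a supersolution. If $w^-\le w^+$ and $[g^-,h^-]\subset[g^+,h^+]$ at $t=0$, then this holds for $t>0$.

{\rm (iii)} For a subsolution and a supersolution as in {\rm (ii)}, suppose that $\operatorname{supp}J\subset[-r_J,r_J]$, and that $g^+\le z\le h^+$ and $u^-\le u^+$ on $[z-r_J,z]$ at all times. If $h^-\le h^+$ and $w^-\le w^+$ on $(z,\infty)$ at $t=0$, then this holds for $t>0$.
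\end{lemma}

\begin{proof}
Since $f$ is Lipschitz and cooperative, (i) follows from Gronwall's inequality for $\sup_I|(w^--w^+)_+|$. For (ii), let
\[
N(t)=\|(w^--w^+)_+\|_{L^1}+(h^--h^+)_++(g^+-g^-)_+ .
\]
The positive part of $1_{(g^-,h^-)}J*u^--1_{(g^+,h^+)}J*u^+$ has integral at most $CN$. When $h^->h^+$, the monotonicity of $\bar J$ gives $(h^--h^+)'\le\mu\int\bar J(h^--x)(u^--u^+)_+dx\le\mu N$. The left ends are similar. Thus $N'\le CN$ and $N\equiv0$. For (iii), take the $L^1$ norm over $(z,\infty)$ and omit the last term of $N$.
\end{proof}

\begin{lemma}\label{exist}
Let $A\ge A_0$, and let $0\le w_0\le\mA_A$ be measurable and zero outside $[g_0,h_0]$, with $\int u_0>0$. Then \eqref{ODE} has a unique global solution. It satisfies $0\le w\le\mA_A$, $w_t+Kw\ge0$, and $h'>0>g'$ for $t>0$.
\end{lemma}

\begin{proof}
Since $\|J*u\|_\infty\le\|J\|_\infty\|u\|_1$ and $\bar J$ is bounded and Lipschitz, \eqref{ODE} is a locally Lipschitz ordinary differential equation in $L^1(\R)^2\times\R^2$. So it has a unique local solution, and $w$ is bounded because $J*u$ is. By \textbf{(G2)}, $f(x,\mA_A)+dA\be\le0$. Lemma \ref{comp}(i) with $\chi=1_{(g,h)}$ therefore gives $0\le w\le\mA_A$. Hence $(h-g)'\le\mu A(h-g)$, and the solution is global. The inequality $w_t+Kw\ge0$ is read from \eqref{ODE}. Finally, for an interval $I\subset[g(t),h(t)]$, iteration of $u_t+Ku\ge dJ_Iu$ gives
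\begin{equation}\label{iter}
u(t+s,\cdot)\ge e^{-Ks}\frac{(ds)^n}{n!}J_I^nu(t,\cdot)\quad\text{on }I,\qquad n\ge0 .
\end{equation}
Thus $u>0$ in $(g,h)$ and $h'>0>g'$ for $t>0$.
\end{proof}

We write $T=h^{-1}$. For fixed $x$, the first equation of \eqref{ODE} is an ordinary differential equation whose forcing starts when the front reaches $x$. It follows that $w$ is continuous outside $[g_0,h_0]$, and everywhere for the data of Section 1. In the next lemmas, semi-waves and bounded nonnegative steady states on $\R$ also count as solutions.

\begin{lemma}\label{local}
Let $w$ be a solution bounded by $N$. Let $I\subset[g(t),h(t)]$ be a compact interval with $1\le|I|\le R$ and $m=\int_Iu(t,x)dx>0$.
\begin{itemize}
\item[(i)] For $s>0$, both components of $w(t+s,\cdot)$ are at least $m/C(s,R,N)$ on $I$.
\item[(ii)] If $\lambda(I)\ge\sigma>0$, there is a nonzero stationary subsolution $\underline w_I\le\mA_{A_0}$, supported in $I$ and independent of $w$, such that
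\[
w(t+s,\cdot)\ge\underline w_I,\quad u(t+s,\cdot)\ge\delta_0\quad\text{on $I$, for all }s\ge C\big(1+\log_+\tfrac1m\big).
\]
The constants $\delta_0,C>0$ depend only on $\sigma,R,N$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For some $n=n(R)$, the kernel of $J_I^n$ has a positive lower bound on $I\times I$. So \eqref{iter} gives the bound for $u$, locally uniformly in $s>0$. The bound for $v$ follows from $v_t+Kv\ge uG(x,N)/N$.

(ii) We first find $\phi$ on $I$ with
\[
0\le\phi\le1,\qquad\int_I\phi\ge C^{-1},\qquad dJ_I\phi+(\theta-d)\phi\ge\tfrac\sigma4\phi .
\]
If $\theta-d\ge\sigma/2$ somewhere in $I$, take the indicator of a subinterval of fixed length on which $\theta-d\ge\sigma/4$. Otherwise $q=d+3\sigma/4-\theta\ge\sigma/4$ on $I$. The operator $dq^{-1}J_I$ is then compact, self-adjoint and positivity preserving in $L^2(I,q\,dx)$. Its largest eigenvalue exceeds $1$ because $\lambda(I)>3\sigma/4$. Take a corresponding eigenfunction $\phi\ge0$ with maximum $1$. Then $q\phi\le dJ_I\phi\le d\|J\|_\infty\int\phi$, which gives the remaining two properties.

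Fix a small $\eta>0$ with $\eta c/b\le\sigma/8$ and $\eta<\inf G_u(\cdot,0)$. Choose $\epsilon_0$ so small that $G(x,u)\ge(G_u(x,0)-\eta/2)u$ on $[0,\epsilon_0]$. For small $\gamma>0$, direct substitution shows that
\[
\epsilon(s)\phi(x)\Big(1,\frac{G_u(x,0)-\eta}{b(x)}\Big)
\]
is a subsolution whenever $0<\epsilon\le\epsilon_0$ and $0\le\epsilon'\le\gamma\epsilon$. Let $\underline w_I$ correspond to $\epsilon\equiv\epsilon_0$, with $\epsilon_0$ decreased so that $\underline w_I\le\mA_{A_0}$. By (i), we may compare from time $t+1$, using $\epsilon(s)=\min\{\epsilon_0,me^{\gamma s}/C\}$. This gives the first inequality. Another application of (i) gives the second.
\end{proof}

Call a compact interval $I$ a \emph{source} if $|I|\ge1$ and $\lambda(I)>0$.

\begin{corollary}\label{spread}
If $[g(t),h(t)]$ contains a source for some $t$, then $h\to\infty$ and $g\to-\infty$.
\end{corollary}

\begin{proof}
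If $h$ were bounded, Lemma \ref{local} would give $u(t+1,\cdot)\ge C^{-1}$ on $[h(t)-1,h(t)]$ for large $t$. As $h(t+1)-h(t)\to0$, we would get $\liminf h'>0$, which is impossible. The same argument applies to $g$.
\end{proof}

We say that a solution is \emph{$\delta$-regular beyond $z$}, where $z$ lies in the range of $h$, if $w$ is bounded by $1/\delta$ and, for $t\ge T(z)$,
\[
\delta\le h'(t)\le1/\delta,\qquad u(t,x)\ge\delta\min\{1,t-T(x)\}\quad\text{for }z\le x\le h(t).
\]
The next lemma says that the front cannot run away from the bulk of the epidemic.

\begin{lemma}\label{regular}
Assume {\bf (H)} and {\bf (J1)}. If $w$ is a solution bounded by $N$, with $h(t_0)-g(t_0)\ge L$ and $h'(t_0)\ge\epsilon>0$, then it is $\delta$-regular beyond $h(t_0+1)$, where $\delta=\delta(\epsilon,N)$.
\end{lemma}

\begin{proof}
We have $h'\le V:=\mu N\int_0^\infty\bar J<\infty$. Let $\delta_0$ be the constant of Lemma \ref{local}(ii) for intervals with length in $[L,2L]$, and let $s_1$ be the waiting time there for $m\ge\delta_0L$. Decrease $\epsilon$ so that $\epsilon s_1\le L$, and choose $R\ge L$ with $\mu N\int_R^\infty\bar J\le\epsilon/2$.

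\textbf{Step 1:} There are $R_1,\epsilon_1>0$ such that $\int_{h(t)-R_1}^{h(t)}u(t,x)dx\ge\epsilon_1$ for $t\ge t_0$.

Let $s$ be the last time in $[t_0,t]$ with $h'(s)\ge\epsilon$. Then $h'<\epsilon$ on $(s,t]$, and the choice of $R$ gives
\begin{equation}\label{mass}
\int_{h(s)-R}^{h(s)}u(s,x)dx\ge\epsilon/\mu .
\end{equation}
By Lemma \ref{local}, there is a constant $s_2\ge s_1$ such that $u\ge\delta_0$ on $[h(s)-L,h(s)]$ from time $s+s_2$ on. Put $x_j=h(s+js_1)$. As long as $s+js_1\le t$, we have $x_j-x_{j-1}\le L$. Applying Lemma \ref{local}(ii) successively to $[x_{j-1}-L,x_j]$, we find that $u\ge\delta_0$ on $[x_j-L,x_j]$ from time $s+s_2+js_1$ on.

If $t\ge s+s_2$, take the largest $j$ with $s+s_2+js_1\le t$. Then $h(t)-x_j\le\epsilon(s_1+s_2)$. If $t<s+s_2$, use \eqref{mass} and $u_t\ge-Ku$. In both cases the assertion holds with $R_1=R+\epsilon(s_1+s_2)$.

\textbf{Step 2:} Pointwise bounds.

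Apply Step 1 at time $T(y)$. Using $u_t\ge-Ku$ for a bounded time, and Lemma \ref{local}(ii) afterwards, we obtain
\[
\int_{y-R_1}^yu(t,x)dx\ge C^{-1}\qquad\text{for }t\ge t_0,\quad h(t_0)\le y\le h(t).
\]
Let $t\ge t_0+1$ and $s_0=\min\{1,r/V\}$. Lemma \ref{local}(i), started at time $t-s_0$, gives $u(t,\cdot)\ge C^{-1}$ on $[h(t_0)-L,h(t)-r]$. This interval contains $[x-2r,x-r]$ for each $x\in[h(t_0),h(t)]$. Hence $h'(t)\ge C^{-1}$, and $(J*u)(t,x)\ge C^{-1}$ for these $x$. Integrating $u_t+Ku\ge dJ*u$ from $T(x)$ completes the proof.
\end{proof}

\section{Existence and uniqueness of the semi-wave}

Throughout this section \textbf{(J1)} holds. Influence over a distance will be measured by
\[
\rho(s)=\int_\R J(y)\min\{1,y^2/s^2\}dy,\qquad\rho(0)=1,\qquad\bar\rho(s)=\int_s^\infty\rho .
\]
The function $\rho$ is even and nonincreasing in $|s|$, and $s^2\rho(s)$ is nondecreasing in $|s|$. Also $2\bar J(|s|)\le\rho(s)$ and $\int_\R\rho=4\int|y|J(y)dy<\infty$. In particular $\rho(s/2)\le4\rho(s)$, and $\bar\rho(s/2)\le2\bar\rho(s)$ for $s\ge0$. Splitting the integrals at $s/2$, we get, for each $\beta>0$ and all $s\ge0$,
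\begin{equation}\label{rho}
\rho*\rho\le C\rho,\qquad e^{-\beta s}\le C\rho(s)\le C'\bar\rho(s),\qquad\int_0^se^{-\beta(s-y)}\bar\rho(y)dy\le C\bar\rho(s).
\end{equation}

\begin{lemma}\label{weight}
Let $\rho_n=\min\{1,n\rho\}$. For each $\epsilon>0$ there is $n\ge1$ such that
\[
\int_\R J(y)\big(\rho_n(s-y)-\rho_n(s)\big)_+dy\le\epsilon\rho_n(s)\quad\text{for all }s\in\R.
\]
\end{lemma}

\begin{proof}
The left side vanishes if $\rho_n(s)=1$. Otherwise $\rho_n(s)=n\rho(s)$ and $|s|\ge s_n$, where $s_n\to\infty$. Since $2\bar J(|s|/2)\le4\rho(s)$, the left side is then at most
\[
\rho_n(s)\Big[\int_{|y|\le|s|/2}J(y)\big((1-|y/s|)^{-2}-1\big)dy+\frac4n\Big].
\]
By dominated convergence, the bracket tends to zero uniformly for $|s|\ge s_n$.
\end{proof}

The next lemma is an oscillation estimate of Doeblin type.

\begin{lemma}\label{renewal}
Let $k$ be measurable with $0\le k(\xi,x)\le C_0e^{-\gamma(\xi-x)}$ for $z<x<\xi$. Let $D$ be locally Lipschitz on $[z,\infty)$ and satisfy
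\begin{equation}\label{ren}
D'(\xi)=\int_z^\xi k(\xi,x)\big[D(x)-D(\xi)\big]dx+E(\xi).
\end{equation}
Then
\begin{equation}\label{duh}
D(\xi)=D(z)+\int_z^\xi Q(\xi,s)E(s)ds,
\end{equation}
where $Q(s,s)=1$, $\eta_0\le Q\le1$ and $|\partial_\xi Q(\xi,s)|\le Ce^{-\beta(\xi-s)}$. The constants $\eta_0,\beta,C>0$ depend only on $C_0$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $Q(\cdot,s)$ vanish on $(-\infty,s)$, equal $1$ at $s$, and solve \eqref{ren} with $E=0$ on $(s,\infty)$. The right side of \eqref{duh} solves \eqref{ren}, so it equals $D$ by uniqueness.

Suppose that a locally bounded $P$ solves \eqref{ren} with $E=0$ on $(y,\infty)$, and that $P(y)\ge0$. We claim that, with $\eta_0=e^{-C_0/\gamma^2}$,
\begin{equation}\label{minP}
\inf_{[y,\infty)}P\ge\eta_0P(y)-\frac{C_0}\gamma\int_z^ye^{-\gamma(y-x)}P_-(x)dx .
\end{equation}
Let $m(\xi)=\min_{[y,\xi]}P$. Then $m'=0$ where $m<P$, and $m'=P'$ a.e.\ where $m=P$. At the latter points the integral over $(y,\xi)$ in \eqref{ren} is nonnegative. Therefore
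\[
m'\ge-\kappa m-\int_z^yk(\xi,x)P_-(x)dx,\qquad\kappa(\xi)=1_{\{m=P\}}\int_z^yk(\xi,x)dx .
\]
Since $\int_y^\infty\kappa\le C_0/\gamma^2$, integration gives \eqref{minP}.

Taking $y=s$, with $P=Q(\cdot,s)$ and then $P=1-Q(\cdot,s)$, gives $\eta_0\le Q\le1$ for $\xi\ge s$. Let $O(y)\le1$ be the oscillation of $Q(\cdot,s)$ on $[y,\infty)$. For $y\ge s$ and $R>0$, apply \eqref{minP} to $Q-\inf_{[y-R,\infty)}Q$ and to $\sup_{[y-R,\infty)}Q-Q$, and add. The result is
\[
O(y)\le(1-\eta_0)O(y-R)+\frac{2C_0}\gamma\int_R^\infty e^{-\gamma x}O(y-x)dx .
\]
Choose $R$ large, and then $\beta\in(0,\gamma/2)$ small, so that
\[
(1-\eta_0)e^{\beta R}+\frac{2C_0}\gamma\int_R^\infty e^{-\gamma x/2}dx\le1 .
\]
The bound $O(y)\le e^{-\beta(y-s)}$ holds for $y\le s$, and hence for all $y$ by induction in steps of length $R$. Finally $|\partial_\xi Q|\le\int_z^\xi k(\xi,x)O(x)dx\le Ce^{-\beta(\xi-s)}$.
\end{proof}

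We come to the central estimate. Write $w[\xi]=w(T(\xi),\cdot)$ for the state of a solution when its front is at $\xi$.

\begin{lemma}\label{key}
Let $f_1,f_2$ come from two media satisfying {\bf (G1)-(G2)} with the same constants. Let $w_i$ be a solution in medium $i$ that is $\delta$-regular beyond $z$. Put $D=T_1-T_2$ and
\[
\Delta(y)=\sup\big\{|f_2(x,w)-f_1(x,w)|:\ |x-y|\le1,\ w\in[0,1/\delta]^2\big\}.
\]
Then $D$ satisfies \eqref{ren}, with $k$ as in Lemma \ref{renewal} and $E=E_1+E_2+E_3$, where
\begin{gather*}
E_1(\xi)=\mu T_1'(\xi)T_2'(\xi)\int_{-\infty}^z\bar J(\xi-x)\big(u_2[\xi]-u_1[\xi]\big)dx,\\
|E_2(\xi)|\le C\rho(\xi-z),\qquad|E_3(\xi)|\le C(\rho*\Delta)(\xi).
\end{gather*}
Moreover,
\begin{equation}\label{Dprime}
|D'(\xi)|\le C\bar\rho(\xi-z)+C(\rho*\Delta)(\xi)\quad\text{for }\xi>z,
\end{equation}
and, if $f_1=f_2$,
\begin{equation}\label{profile}
\big|w_2[\xi](x)-w_1[\xi](x)\big|\le C\bar\rho(x-z)\quad\text{for }z<x<\xi .
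\end{equation}
The constants depend on the solutions only through $\delta$, and do not depend on $z$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} A linear equation for the difference.

Fix $\xi>z$ and let $I=(z,\xi)$. Translate time in each solution so that both fronts reach $\xi$ at $t=0$. Front $i$ then reaches $x\in I$ at time $t_i(x)=T_i(x)-T_i(\xi)$, and
\[
t_1(x)-t_2(x)=D(x)-D(\xi),\qquad\bar t(x):=\max_it_i(x)\le-\delta(\xi-x).
\]
For $x\in I$ set $w_i(t,x)=0$ for all $t\le t_i(x)$. Let $Z=w_2-w_1$ on $(-\infty,0]\times I$, and let $\mathcal D=\{t>\bar t(x)\}$. Define
\[
\mathcal AZ=\mathcal BZ+d\,1_{\mathcal D}(J_IZ^1)\be,\qquad
\mathcal B=\begin{pmatrix}-d-a&c\\q&-b\end{pmatrix}\text{ on }\mathcal D,\qquad\mathcal B=-K\,\mathrm{Id}\text{ off }\mathcal D .
\]
Here $a,b,c,G$ belong to the first medium, and $q\ge0$ is the difference quotient of $G(x,\cdot)$ between $u_1$ and $u_2$ (the derivative if they are equal). Then
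\[
Z_t=\mathcal AZ+F_1+F_2+F_3,
\]
where $F_1=1_{\mathcal D^c}(Z_t+KZ)$ and
\[
F_2=d\,1_{\mathcal D}\int_{-\infty}^zJ(x-y)(u_2-u_1)(t,y)dy\ \be,\qquad F_3=1_{\mathcal D}(f_2-f_1)(x,w_2).
\]
The term $F_1$ is bounded and vanishes unless $t$ lies between $t_1(x)$ and $t_2(x)$. At such times one of the $w_i$ is zero. Since $\partial_tw_i+Kw_i\ge0$, \emph{both components of $F_1$ have the sign of $D(x)-D(\xi)$}. We also have
\begin{equation}\label{F23}
|F_2(t,x)|\le C\rho(x-z),\qquad|F_3(t,x)|\le\inf_{|y-x|\le1}\Delta(y)\le C(\rho*\Delta)(x).
\end{equation}

\textbf{Step 2:} A strict supersolution that does not vanish at the front.

Choose $M\ge1$ with $aM-2c\ge1$, and put $M'=1+M\sup G_u$. For small $\eta>0$ let
\[
\Phi=w_1+\eta(M,\chi),\qquad\chi(t,x)=1+\min\{1,M'(t-\bar t(x))_+\}.
\]
Off $\mathcal D$, both components of $\Phi_t-\mathcal A\Phi$ are at least $K\eta$. On $\mathcal D$, the first component is at least $\eta(aM-2c)\ge\eta$, and the second equals
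\begin{equation}\label{second}
\big[G(x,u_1)-qu_1\big]+\eta\big[\chi_t-qM+b\chi\big].
\end{equation}
With $\Gamma=G/u$ we have
\[
G(x,u_1)-qu_1=-u_1u_2\frac{\Gamma(x,u_2)-\Gamma(x,u_1)}{u_2-u_1}\ge0 .
\]
If $t-\bar t(x)<1/M'$, then $\chi_t=M'$, so \eqref{second} is at least $\eta$. If $t-\bar t(x)>1/M'$, then $u_1,u_2\ge\delta/M'$. By \textbf{(G2)}, the first bracket in \eqref{second} is then at least some constant $\gamma_1>0$. Taking $\eta=\gamma_1/M'$ makes \eqref{second} at least $\eta$ again. The components of $\Phi$ lie in $[\eta,C]$, so there is $\gamma>0$ with
\[
\Phi_t-\mathcal A\Phi\ge2\gamma\Phi .
\]
By Lemma \ref{weight}, we can now fix $n$ so that $\Phi_y=\rho_n(x-y)\Phi$ satisfies $\partial_t\Phi_y-\mathcal A\Phi_y\ge\gamma\Phi_y$ for every $y\in\R$.

\textbf{Step 3:} The adjoint equation.

For a bounded $\psi_0\ge0$ on $I$, let $\psi$ solve
\[
-\psi_t=\mathcal B^{\mathsf T}\psi+dJ_I(1_{\mathcal D}\psi^1)\be\quad(t<0),\qquad\psi(0,\cdot)=\psi_0 .
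\]
This system is cooperative, so $\psi\ge0$. Since $Z=0$ for very negative $t$,
\begin{equation}\label{dual}
\int_I\psi_0\cdot Z(0,x)dx=\int_{-\infty}^0\int_I\psi\cdot(F_1+F_2+F_3)dxdt .
\end{equation}
By Step 2, $\frac d{dt}\int\psi\cdot\Phi\ge2\gamma\int\psi\cdot\Phi$ and $\frac d{dt}\int\psi\cdot\Phi_y\ge\gamma\int\psi\cdot\Phi_y$. Thus, for $t\le0$ and $y\in\R$,
\begin{equation}\label{psi1}
\begin{gathered}
\|\psi(t)\|_1\le Ce^{2\gamma t}\|\psi_0\|_1,\\
\int_I|\psi(t,x)|\rho(x-y)dx\le Ce^{\gamma t}\int_I|\psi_0(x)|\rho(x-y)dx .
\end{gathered}
\end{equation}
For fixed $x$ we have $\partial_t(\psi\cdot\Phi)\ge2\gamma\,\psi\cdot\Phi-C\|\psi(t)\|_1$. Hence
\begin{equation}\label{psi2}
|\psi(t,x)|\le Ce^{\gamma t}\big(|\psi_0(x)|+\|\psi_0\|_1\big).
\end{equation}

\textbf{Step 4:} Conclusion.

Take $\psi_0=\mu T_1'(\xi)T_2'(\xi)\bar J(\xi-x)\be$. The free boundary condition gives
\[
D'(\xi)=T_1'(\xi)T_2'(\xi)\big(h_2'(0)-h_1'(0)\big)=\int_I\psi_0\cdot Z(0,x)dx+E_1(\xi).
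\]
Insert \eqref{dual}. By \eqref{psi2} and the sign and support of $F_1$,
\[
\int_{-\infty}^0\psi\cdot F_1\,dt=k(\xi,x)\big[D(x)-D(\xi)\big],\qquad0\le k(\xi,x)\le Ce^{-\gamma\delta(\xi-x)} .
\]
We set $k=0$ where $D(x)=D(\xi)$. Then $k$ is measurable, since $\psi$ is obtained by Picard iteration from coefficients that are jointly measurable in $(\xi,t,x)$. Put $E_j=\iint\psi\cdot F_j$ for $j=2,3$. Their bounds follow from \eqref{F23}, \eqref{psi1} and $\rho*\rho\le C\rho$. As $|E_1(\xi)|\le C\bar\rho(\xi-z)$, differentiating \eqref{duh} and using \eqref{rho} gives \eqref{Dprime}.

If $f_1=f_2$, then \eqref{Dprime} and \eqref{rho} yield
\[
e^{-\gamma\delta(\xi-x)/2}|D(x)-D(\xi)|\le\int_z^\xi e^{-\gamma\delta(\xi-s)/2}|D'(s)|ds\le C\bar\rho(\xi-z).
\]
For arbitrary $\psi_0\ge0$, it now follows from \eqref{dual}--\eqref{psi2} that
\[
\Big|\int_I\psi_0\cdot Z(0,x)dx\Big|\le C\int_I|\psi_0(x)|\big[\bar\rho(\xi-z)+\rho(x-z)\big]dx .
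\]
Since $Z(0,\cdot)$ is continuous on $I$, this proves \eqref{profile}.
\end{proof}

\begin{lemma}\label{interior}
Let $w_1,w_2$ be continuous solutions in the same medium, bounded by $1/\delta$, with $u_1,u_2\ge\delta$ on $[-R,0]\times[x_0-R,x_0+R]$. Then $|w_2(0,x_0)-w_1(0,x_0)|\le C(\delta)\rho(R)$.
\end{lemma}

\begin{proof}
Repeat Steps 1--3 above with $I=(x_0-R,x_0+R)$, $\mathcal D=[-R,0]\times I$ and $\chi\equiv2$. Now $F_1=F_3=0$. The term $F_2$ comes from both sides of $I$, so $|F_2|\le C\zeta$, where $\zeta(x)=\rho(x-x_0+R)+\rho(x-x_0-R)$. Identity \eqref{dual} gains the term $\int_I\psi\cdot Z\,dx$ at $t=-R$. By \eqref{psi1}, $|Z(0,x)|\le C\zeta(x)+Ce^{-2\gamma R}$. Take $x=x_0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}:}
Let $w_n$ be the solution with initial interval $[-n-L,-n]$ and initial value $\mA_{A_0}$ there. The number $h_n'(0)>0$ does not depend on $n$. By Lemma \ref{regular}, $w_n$ is $\delta$-regular beyond a point $z_n\to-\infty$, where $\delta$ depends only on the constants in our hypotheses.

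By \eqref{Dprime} and \eqref{profile}, the sequences $T_n'(\xi)$ and $w_n[\xi](x)$ are locally uniformly Cauchy. Translate time so that $T_n(0)=0$. Then $h_n$ converges in $C^1_{loc}(\R)$, and $w_n$ converges locally uniformly in $\R^2$. By dominated convergence and \textbf{(J1)}, the limit $(w_*,h_*)$ is a semi-wave. It is $\delta$-regular beyond every point.

By Lemma \ref{regular}, any two semi-waves are $\delta'$-regular beyond every $z$, with $\delta'$ independent of $z$. Letting $z\to-\infty$ in \eqref{Dprime} and \eqref{profile} shows that they differ by a translation in time.

We have $u_*\ge\delta$ where $h_*(t)-x\ge1/\delta$. If $h_*(t)-x$ is large, apply Lemma \ref{interior} to $w_*(t+\cdot,\cdot)$ and $w_*(t+s+\cdot,\cdot)$, $s\ge0$, with $R$ a small fixed multiple of $h_*(t)-x$. It shows that $p=\lim_{s\to\infty}w_*(s,\cdot)$ exists locally uniformly, and that
\begin{equation}\label{wstarp}
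|w_*(t,x)-p(x)|\le C\rho(h_*(t)-x)\quad\text{for }x\le h_*(t).
\end{equation}
The limit is a steady state, with $p^1\ge\delta$ and $p^2=G(\cdot,p^1)/b$. Its uniqueness follows from Lemma \ref{interior} with $R\to\infty$. \hfill$\Box$

\medskip

By construction, $\tau(\xi)\in[\delta,1/\delta]$ is a measurable function of the medium on $(-\infty,\xi]$. By uniqueness, translating the medium translates $\tau$. For two media satisfying our hypotheses with the same constants, \eqref{Dprime} with $z\to-\infty$ gives
\begin{equation}\label{sens}
|\tau_1(\xi)-\tau_2(\xi)|\le C(\rho*\Delta)(\xi).
\end{equation}

\section{Long-time dynamical behaviour}

Throughout this section \textbf{(H)} holds.

\medskip
\noindent\textbf{Proof of Theorem \ref{T2}:}
(i) Let $\delta_0$ be the constant of Lemma \ref{local}(ii) for intervals of length $L$. Say that $[0,X]$ is \emph{occupied} at time $t$ if $u\ge\delta_0$ on $[t,\infty)\times[0,X]$. Every such interval is eventually occupied.

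Since $\int_0^\infty\bar J=\infty$, there are arbitrarily large $R$ with $\bar J(R)\ge R^{-2}$. Fix one, and choose $X_0$ so that
\[
\mu\delta_0\int_R^{X_0}\bar J\ge R,\qquad\bar J(X_0)\le\tfrac12\bar J(R).
\]
Suppose that $[0,X]$, with $X\ge X_0$, is occupied at time $t$. From then on $h'\ge R$ as long as $h\le X+R$, so $h(t+1)\ge X+R$. For $x\in[X,X+R]$ we have
\[
J*u\ge\delta_0\big(\bar J(x-X)-\bar J(x)\big)\ge\delta_0R^{-2}/2 .
\]
Therefore $u(t+2,\cdot)\ge C^{-1}R^{-2}$ on $[X,X+R]$. By Lemma \ref{local}(ii), $[0,X+R]$ is occupied at time $t+C\log R$, with $C$ independent of $R$ and $X$. Iterating, we get $\liminf h(t)/t\ge R/(C\log R)$. Let $R\to\infty$.

(ii) By Lemma \ref{regular}, the solution is $\delta$-regular beyond some $z>0$, and the reflected statement holds at the left front. Lemma \ref{local}(ii) bounds $u$ from below on the bounded interval in between. Thus, for large $t$, both front speeds lie in $[C^{-1},C]$, and $u\ge C^{-1}$ on $[g(t)+1,h(t)-1]$. Apply Lemma \ref{interior} to $w(t+\cdot,\cdot)$ and $p$, with $R$ a small fixed multiple of $\min\{h(t)-x,x-g(t)\}$. For large $t$ this gives
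\begin{equation}\label{wp}
|w(t,x)-p(x)|\le C\rho(h(t)-x)+C\rho(x-g(t)),\qquad g(t)\le x\le h(t).
\end{equation}

Now use Lemma \ref{key} with $w_1=w$ and $w_2=w_*$. Then $S(t)=D(h(t))$, and $S'\to0$ by \eqref{Dprime}. The uniform convergence follows from \eqref{profile} for large $x$, and from \eqref{wstarp} and \eqref{wp} for bounded $x$.

To estimate $D$, split the integral in $E_1$ at $g=g(T(\xi))$. By \eqref{wstarp} and \eqref{wp}, $\int_g^z|u_*[\xi]-u[\xi]|dx\le C$. So the part over $(g,z)$ is $O(\bar J(\xi-z))$, which is integrable in $\xi$. The term $E_2$ is integrable too, and $E_3=0$.

On $(-\infty,g)$ we have $u[\xi]=0$ and $C^{-1}\le u_*[\xi]\le C$. Since $\xi\le\xi-g\le C\xi$ for large $\xi$, the remaining part $E_0$ of $E_1$ satisfies
\[
C^{-1}\int_{C\xi}^\infty\bar J\le E_0(\xi)\le C\int_\xi^\infty\bar J .
\]
Note that $\Lambda(\xi)=\int_0^\xi\int_s^\infty\bar J(y)dyds$ is nondecreasing and concave, and is bounded exactly when $J$ has a second moment. In that case $E$ is integrable, so $D'$ is integrable by Lemma \ref{renewal}, and $S$ converges. Otherwise \eqref{duh} and $\eta_0\le Q\le1$ give $C^{-1}\Lambda(\xi)\le D(\xi)\le C\Lambda(\xi)$ for large $\xi$. As $h(t)$ is comparable to $t$, the proof is complete. \hfill$\Box$

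\medskip
\noindent\textbf{Proof of Theorem \ref{T3}:}
Apply \eqref{sens} to a medium and its translate by $y$:
\[
\|\tau(\cdot+y)-\tau\|_\infty\le C\sup\big\{|f(x+y,w)-f(x,w)|:\ x\in\R,\ w\in[0,1/\delta]^2\big\}.
\]
So $\tau$ is periodic or almost periodic with the medium. In an ergodic medium $\tau$ is a bounded stationary ergodic process, and Birkhoff's theorem applies. In each case $T_*(\xi)/\xi\to\langle\tau\rangle$. Since $S(t)=o(t)$, we get $h(t)/t\to1/\langle\tau\rangle$. If the medium has period $\ell$, the semi-wave translated by $\ell$ in space is again a semi-wave. It is therefore a translate in time, by the amount $T_*(\ell)=\ell/c^*$. \hfill$\Box$

\medskip

The positivity of $\sigma_*$ will come from the fact that a local improvement of the medium advances the front for good.

\begin{lemma}\label{strict}
Assume {\bf (J1)}. Let two media agree outside a bounded set. Suppose that $f_2\ge f_1$ for $w\ge0$, and that $R_0(x_0)$ is strictly larger in the second medium for some $x_0$. Then $\int_\R(\tau_1-\tau_2)d\xi>0$.
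\end{lemma}

\begin{proof}
The integral converges absolutely by \eqref{sens}. Apply Lemma \ref{key} to the two semi-waves, with $z<x_0-1$. Since $F_3\ge0$, we have $E_3\ge0$. One of $a,b,c,G_u(\cdot,0)$ differs strictly at $x_0$. So for some $\epsilon>0$, one component of $(f_2-f_1)(x,w)$ is at least $\epsilon\min\{u,v\}$ when $|x-x_0|\le\epsilon$ and $w\in[0,\epsilon]^2$.

Let $\xi-x>0$ be small and $-\delta(\xi-x)/2<t<0$. Then $(t,x)\in\mathcal D$. Regularity and the equation for $v$ show that both components of $w_2(t,x)$ lie between $C^{-1}(\xi-x)^2$ and $C(\xi-x)$. The inequalities $-\psi^1_t\ge-K\psi^1$ and $-\psi^2_t\ge c\psi^1-K\psi^2$ show that both components of $\psi(t,x)$ are at least $|t|/C$. Consequently there is $\epsilon_1>0$, independent of $z$, such that $E_3(\xi)\ge\epsilon_1$ for $|\xi-x_0|\le\epsilon_1$.

For $\xi_1<x_0-\epsilon_1$, $\xi_2>x_0+\epsilon_1$ and $z<\xi_1$, formula \eqref{duh} gives
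\[
\int_{\xi_1}^{\xi_2}(\tau_1-\tau_2)d\xi\ge\int_{\xi_1}^{\xi_2}Q(\xi_2,s)E(s)ds-C\int_z^{\xi_1}e^{-\beta(\xi_1-s)}|E(s)|ds .
\]
As $z\to-\infty$, the contributions of $E_1$ and $E_2$ tend to zero. Hence the left side is at least $2\eta_0\epsilon_1^2-C(\rho*\Delta)(\xi_1)$. Let $\xi_1\to-\infty$ and $\xi_2\to\infty$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T4}:}
We use Hannan's invariance principle in the following form \cite{DMV,Wu}. Let $Y_j=\Psi(\dots,\omega_{j+l-1},\omega_{j+l})$ be square integrable. Put $\mathcal F_i=\sigma(\omega_j:j\le i)$ and $\mathcal PY=\E(Y|\mathcal F_0)-\E(Y|\mathcal F_{-1})$. If $\sum_j\|\mathcal PY_j\|_2<\infty$, then
\[
n^{-1/2}\sum_{0\le j<nt}(Y_j-\E Y_j)\Longrightarrow\sigma_0B_t,\qquad\sigma_0=\Big\|\sum_j\mathcal PY_j\Big\|_2 .
\]

\textbf{Step 1:} The invariance principle for the semi-wave.

Take $Y_j=\int_j^{j+1}\tau$, so that $\E Y_j=1/c^*$. By \eqref{sens}, changing $\omega_0$ changes $Y_j$ by at most $C\rho(j)$. Hence $|\mathcal PY_j|\le C\rho(j)$, which is summable. Since $\tau$ is bounded, we conclude that
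\[
\big(n^{-1/2}(T_*(ny)-ny/c^*)\big)_{y\ge0}\Longrightarrow\sigma_0B .
\]
Let $X(t)=h(t)-c^*T_*(h(t))$. Almost surely $h(nt)/n\to c^*t$, locally uniformly in $t$. The random time change $y=h(nt)/n$ therefore gives $n^{-1/2}X(n\,\cdot)\Rightarrow\sigma_*B$, with $\sigma_*=(c^*)^{3/2}\sigma_0$.

\textbf{Step 2:} The effect of the delay.

We have $h(t)-c^*t=X(t)-c^*S(t)$. If \eqref{tail} holds, then $\Lambda(t)=o(\sqrt t)$. By Theorem \ref{T2}, $S(t)=o(\sqrt t)$ almost surely, and the convergence follows.

Suppose that \eqref{tail} fails. Since $\Lambda(n)\ge n^2\bar J(n)/2$, we have $\Lambda(n)\ge\sqrt n/C$ along a sequence of integers. Along this sequence, $\liminf S(n)/\sqrt n>0$ almost surely, by Theorem \ref{T2}. The variables $X(n)/\sqrt n$ are tight, and $\E\arctan(X(n)/\sqrt n)\to0$. It follows that, along the sequence,
\[
\limsup\E\arctan\frac{h(n)-c^*n}{\sqrt n}<0 .
\]
This excludes every symmetric limit law.

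\textbf{Step 3:} Positivity of the variance.

Conditioning $\sum_j\mathcal PY_j$ on $\omega_0$ gives $\sigma_0^2\ge\operatorname{Var}\varphi(\omega_0)$, where
\[
\varphi(\alpha)=\sum_j\big[\E(Y_j|\omega_0=\alpha)-\E Y_j\big].
\]
Let $\tau^\alpha$ denote $\tau$ with $\omega_0$ set equal to $\alpha$. In the monotone case, Lemma \ref{strict} gives $\varphi(\alpha)-\varphi(\alpha')=\E\int_\R(\tau^\alpha-\tau^{\alpha'})d\xi>0$ for $\alpha<\alpha'$. So $\varphi(\omega_0)$ is not a.s.\ constant, and $\sigma_*>0$. \hfill$\Box$

\section{Media with long low-risk regions}

In this section $\operatorname{supp}J\subset[-r_J,r_J]$, and \textbf{(H)} is not assumed. Front speeds are bounded above, but need not be bounded away from zero.

\medskip
\noindent\textbf{Proof of Theorem \ref{T5}:}
By ergodicity, almost surely there are sources arbitrarily far to the right and to the left. By Corollary \ref{spread}, every spreading solution has $h\to\infty$ and $g\to-\infty$.

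\textbf{Step 1:} A reference solution.

Fix a source $I$, and let $(\hat w,\hat g,\hat h)$ start from $\underline w_I$ on $I$. By Lemma \ref{comp}(ii), $\hat w$ is nondecreasing in $t$. It spreads, and it converges to a positive steady state $p\le\mA_{A_0}$ on $\R$. By Lemma \ref{local}(ii), every spreading solution eventually exceeds $\underline w_I$. Hence its arrival times satisfy
\begin{equation}\label{upT}
T(\xi)\le\hat T(\xi)+C\quad\text{for large }\xi .
\end{equation}

Similarly, every bounded positive steady state exceeds $\underline w_I$, and therefore $p$. So $p$ is the least such state, and translating the medium translates $p$. For small $\epsilon$, the same comparisons show that $p$ is the long-time limit of the solution on the whole line with initial value $\epsilon1_{[0,1]}\be$. Thus $p$ is measurable, and it is a stationary random field.

\textbf{Step 2:} Distant boundary values are forgotten.

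Fix an integer $A\ge A_0$. Solve $w_t=f(x,w)+d(J*u)\be$ for $x>y$, with $w=\mA_A$ for $x\le y$ and at $t=0$. By Lemma \ref{comp}(i), the solution decreases in $t$ to a limit $P_y\ge p$. As $y\to-\infty$, $P_y$ decreases to a steady state $P\ge p$ on $\R$, which is also a stationary field. The first components of $p$, $P$ and (for $x>y$) $P_y$ solve
\[
d\,\frac{J*u}u+\vartheta(x,u)=d,\qquad\vartheta(x,u)=\frac{c\,G(x,u)}{b\,u}-a .
\]
They are continuous, because $J*u$ is continuous and, for given $J*u$, the left side is strictly decreasing in $u>0$.

We adapt the classical symmetry argument for sublinear equations \cite{BO}, with an expectation in place of the integral. By stationarity and the evenness of $J$, at $x=0$ we have $\E[p^1\,J*P^1]=\E[P^1\,J*p^1]$. Hence
\[
\E\Big[p^1P^1\big(\vartheta(0,p^1)-\vartheta(0,P^1)\big)\Big]=0 .
\]
By \textbf{(G2)}, $P^1(0)=p^1(0)$ almost surely. By stationarity and continuity, $P=p$ almost surely.

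Let $\Xi(y,z)=\max_{[z-r_J,z]}P^1_y/p^1$ for $z>y+r_J$. This variable has the law of $\Xi(y-z,0)$, which tends to $1$ as $z\to\infty$, by Dini's theorem. So $\Xi(y,z)\to1$ in probability. Consequently, almost surely,
\begin{equation}\label{screen}
\liminf_{z\to\infty}\Xi(y,z)=1\quad\text{for all integers $y$ and $A\ge A_0$}.
\end{equation}

\textbf{Step 3:} No solution is much faster than $\hat w$.

For $\xi>y$, let $\Theta(y,\xi)$ be the infimum of $T(\xi)$ over all solutions with $w_0\le\mA_A$ and $h_0\le y$. Here $T(\xi)=\infty$ if $\xi$ is never reached. By comparison, $\Theta(y,\xi)$ is the limit of the arrival times for the data $\mA_A1_{[y-n,y]}$, so it is measurable.

Let $y\in\mathbb Z$ and $\kappa>1$. By \eqref{screen} and Dini's theorem, there are $z$ and $t_0$ such that $[z-r_J,z]$ lies to the right of $y$ and $I$, and
\[
\hat h(t_0)>z,\qquad P_y^1\le\kappa\hat u(t_0,\cdot)\quad\text{on }[z-r_J,z].
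\]
Define
\[
w^+(t,x)=\kappa\hat w(t_0+\kappa t,x),\qquad(g^+,h^+)(t)=(\hat g,\hat h)(t_0+\kappa t).
\]
This triple satisfies the two free boundary conditions exactly. Since $\hat w_t\ge0$ and $\kappa f(x,\hat w)\ge f(x,\kappa\hat w)$, it also satisfies
\[
w^+_t=\kappa^2\hat w_t\ge\kappa\hat w_t\ge f(x,w^+)+d\,1_{(g^+,h^+)}(J*u^+)\be .
\]
Every solution in the definition of $\Theta(y,\cdot)$ stays below $P_y$, by Lemma \ref{comp}(i). Thus $u\le u^+$ on $[z-r_J,z]$ at all times, and Lemma \ref{comp}(iii) gives $h\le h^+$. Therefore
\begin{equation}\label{lowT}
\Theta(y,\xi)\ge\big(\hat T(\xi)-t_0\big)/\kappa\quad\text{for large }\xi .
\end{equation}

Every spreading solution is admissible in $\Theta(y,\cdot)$ for some integers $y$ and $A$. Conversely, for each $y$ and $A$ some spreading solution is admissible, since there is a source to the left of $y$. As $\kappa>1$ is arbitrary, \eqref{upT} and \eqref{lowT} show that
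\[
\Theta(y,\xi)/\hat T(\xi)\to1\quad\text{and}\quad T(\xi)/\hat T(\xi)\to1
\]
for every spreading solution.

\textbf{Step 4:} Existence of the limit.

The bound $w\le\mA_A$ is preserved in time. Restarting a solution when its front reaches $y'$ therefore gives
\[
\Theta(y,\xi)\ge\Theta(y,y')+\Theta(y',\xi)\qquad(y<y'<\xi).
\]
So $-\Theta(m,n)$ is a nonpositive, stationary, subadditive array. By Kingman's theorem \cite{Ki}, which needs only the positive part to be integrable, $\Theta(0,n)/n$ converges almost surely in $[0,\infty]$. By Step 3 and monotonicity, $T(\xi)/\xi$ has the same limit for every spreading solution. This common limit is unchanged by translations of the medium, so it is deterministic. It is positive because $h'$ is bounded. Its reciprocal is $c^*$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{T6}:}
Let $w\le\mA_A$ be a spreading solution. Consider a patch $I_k$ to the right of $h_0$. Translate so that $I_k=[-L,0]$, and write $\ell=\ell_k$. The constants below do not depend on $k$.

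\textbf{Step 1:} The lower bound on the crossing time.

By the choice of $\nu$, the function $Ae^{-\nu x}(1,\tilde G'(0)/\tilde b)$ can serve as $w^+$ in Lemma \ref{comp}(i), on $(0,\ell)$ with $\chi=1$, up to time $T(\ell)$. Thus $u\le Ae^{-\nu x}$ and $h'\le Ce^{-\nu h}$ while $0\le h\le\ell$. Crossing the patch itself takes a time at least $C^{-1}$. Hence $T(\ell)-T(-L)\ge C^{-1}e^{\nu\ell}$.

\textbf{Step 2:} A lower bound for $u$ in the gap.

By Lemma \ref{local}(ii), there is a first time $t_k$ from which $u\ge\delta_0$ on $I_k$. Put $\tilde T(s)=\max\{t_k,T(s)\}$. We claim that, for $0\le s\le\ell+L$,
\begin{equation}\label{gap}
u(t,x)\ge C^{-1}e^{-\nu s}\quad\text{for }x\in[s-L,s],\quad t\ge\tilde T(s)+C(1+s).
\end{equation}
By Lemma \ref{local}(i), it is enough to prove this bound on some unit interval in $[-L,s]$ at bounded distance from $s$. Let $s'=\min\{s,\ell\}$ and $R=\nu^{-1}\log4$. If $s'\le r_J+R+1$, the interval $[-1,0]$ will do. Otherwise set
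\[
\zeta(x)=e^{-\nu x}+e^{-2\nu x}-2e^{-\nu s'},\qquad\underline u=\epsilon\zeta_+,\qquad\underline v=\tilde G(\underline u)/\tilde b .
\]
We have
\[
dJ*\zeta-d\zeta+\tilde\theta\zeta\ge me^{-2\nu x},\qquad m=d\int J(y)(e^{2\nu y}-e^{\nu y})dy>0 .
\]
For $x\ge0$, the error $\tilde G'(0)\underline u-\tilde G(\underline u)$ is at most $C\epsilon^2e^{-2\nu x}$. So, for small $\epsilon$, we have $f(x,\underline w)+d(J*\underline u)\be\ge0$ on $(r_J,s')$. Also $\underline u=0$ for $x\ge s'$. After decreasing $\epsilon$, Lemma \ref{local}(i) gives $\underline u\le u$ on $[0,r_J]$ for $t\ge t':=\tilde T(s)+1$.

Since $\tilde\theta<0$, the matrix $\left(\begin{smallmatrix}-\tilde a&\tilde c\\\tilde G'(0)&-\tilde b\end{smallmatrix}\right)$ has a positive eigenvector $\mathbf q$ with eigenvalue $-\gamma<0$. As $\tilde G$ has Lipschitz constant $\tilde G'(0)$, Lemma \ref{comp}(i) yields
\[
w\ge\underline w-Ce^{-\gamma(t-t')}\mathbf q\quad\text{on }(r_J,s'),\quad t\ge t' .
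\]
On $[s'-R-1,s'-R]$ we have $\zeta\ge2e^{-\nu s'}$. This proves \eqref{gap}.

\textbf{Step 3:} Conclusion.

Once \eqref{gap} holds, $h'\ge C^{-1}e^{-\nu s}$ as long as $h\le s+r$. Hence $\tilde T(s+r)\le\tilde T(s)+Ce^{\nu s}$. Summing over $s=0,r,2r,\dots$ gives $\tilde T(\ell+L)\le t_k+Ce^{\nu\ell}$. Now \eqref{gap} with $s=\ell+L$, followed by Lemma \ref{local}(ii) on $I_{k+1}$, gives $t_{k+1}\le t_k+Ce^{\nu\ell_k}$. In the original coordinates $T(y_n)\le t_n$. Together with Step 1, this proves the two-sided estimate.

In the renewal case the medium is ergodic, so Theorem \ref{T5} applies. Let $y_0$ be the first point to the right of the origin. Then $\ell_0,\ell_1,\dots$ are i.i.d., and $y_n/n\to L+\E\ell<\infty$. By the strong law of large numbers, $T(y_n)/y_n$ stays bounded if $\E e^{\nu\ell}<\infty$, and tends to infinity otherwise. This is the criterion for $c^*>0$.

For exponential gaps, $\mathbb P(e^{\nu\ell}>x)=x^{-\kappa}$ for $x\ge1$, where $\kappa=\alpha/\nu$. If $\kappa>1$, then $c^*>0$. Let $\kappa\le1$ and $\epsilon>0$. The Marcinkiewicz--Zygmund law gives $\sum_{k<n}e^{\nu\ell_k}\le n^{1/\kappa+\epsilon}$ for large $n$. The Borel--Cantelli lemma gives $\max_{k<n}e^{\nu\ell_k}\ge n^{1/\kappa-\epsilon}$ for large $n$. So $\log T(y_n)/\log y_n\to1/\kappa$ almost surely, and the last assertion follows because $h$ is monotone. \hfill$\Box$

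\begin{thebibliography}{99}

\bibitem{ABL} I. Ahn, S. Baek and Z. Lin, The spreading fronts of an infective environment in a man-environment-man epidemic model, \emph{Appl. Math. Model.} 40 (2016), 7082--7101.

\bibitem{BV} S. Bentout and H.-H. Vo, Long-time dynamics and threshold phenomena for a free-boundary SIS model with asymmetric kernels in advective periodic environments, arXiv:2603.24368.

\bibitem{BO} H. Brezis and L. Oswald, Remarks on sublinear elliptic equations, \emph{Nonlinear Anal.} 10 (1986), 55--64.

\bibitem{CDLL} J.-F. Cao, Y. Du, F. Li and W.-T. Li, The dynamics of a Fisher-KPP nonlocal diffusion model with free boundaries, \emph{J. Funct. Anal.} 277 (2019), 2772--2814.

\bibitem{CP} V. Capasso and S. L. Paveri-Fontana, A mathematical model for the 1973 cholera epidemic in the European Mediterranean region, \emph{Rev. \'Epid\'emiol. Sant\'e Publique} 27 (1979), 121--132.

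\bibitem{CY} C. Cheng and R. Yuan, Spreading speeds of a nonlocal diffusion model with free boundaries in the time almost periodic media, arXiv:2309.06190.

\bibitem{CQW} C. Cort\'azar, F. Quir\'os and N. Wolanski, A nonlocal diffusion problem with a sharp free boundary, \emph{Interfaces Free Bound.} 21 (2019), 441--462.

\bibitem{DMV} J. Dedecker, F. Merlev\`ede and D. Voln\'y, On the weak invariance principle for non-adapted sequences under projective criteria, \emph{J. Theoret. Probab.} 20 (2007), 971--1004.

\bibitem{DDL} W. Ding, Y. Du and X. Liang, Spreading in space-time periodic media governed by a monostable equation with free boundaries, Part 2: Spreading speed, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019), 1539--1573.

\bibitem{DS} A. Drewitz and L. Schmitz, Invariance principles and log-distance of F-KPP fronts in a random medium, arXiv:2102.01047.

\bibitem{DLZ} Y. Du, F. Li and M. Zhou, Semi-wave and spreading speed of the nonlocal Fisher-KPP equation with free boundaries, \emph{J. Math. Pures Appl.} 154 (2021), 30--66.

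\bibitem{DLi} Y. Du and X. Liang, Pulsating semi-waves in periodic media and spreading speed determined by a free boundary model, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015), 279--305.

\bibitem{DL} Y. Du and Z. Lin, Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary, \emph{SIAM J. Math. Anal.} 42 (2010), 377--405.

\bibitem{DN0} Y. Du and W. Ni, Semi-wave, traveling wave and spreading speed for monostable cooperative systems with nonlocal diffusion and free boundaries, arXiv:2010.01244.

\bibitem{DN1} Y. Du and W. Ni, Spreading speed for some cooperative systems with nonlocal diffusion and free boundaries, part 1: Semi-wave and a threshold condition, \emph{J. Differential Equations} 308 (2022), 369--420.

\bibitem{DN3} Y. Du and W. Ni, Spreading speed for some cooperative systems with nonlocal diffusion and free boundaries, part 3: Rate of shifting, \emph{J. Nonlinear Model. Anal.} 7 (2025), 1532--1574.

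\bibitem{KKS} H. Kesten, M. V. Kozlov and F. Spitzer, A limit law for random walk in a random environment, \emph{Compositio Math.} 30 (1975), 145--168.

\bibitem{Ki} J. F. C. Kingman, Subadditive ergodic theory, \emph{Ann. Probab.} 1 (1973), 883--909.

\bibitem{Li} X. Liang, Semi-wave solutions of KPP-Fisher equations with free boundaries in spatially almost periodic media, arXiv:1612.06501.

\bibitem{LZ} X. Liang and T. Zhou, Transition semi-wave solutions of reaction diffusion equations with free boundaries, arXiv:1809.08551.

\bibitem{MNRR} A. Mellet, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Stability of generalized transition fronts, \emph{Comm. Partial Differential Equations} 34 (2009), 521--552.

\bibitem{No} J. Nolen, An invariance principle for random traveling waves in one dimension, \emph{SIAM J. Math. Anal.} 43 (2011), 153--188.

\bibitem{NRRZ} J. Nolen, J.-M. Roquejoffre, L. Ryzhik and A. Zlato\v s, Existence and non-existence of Fisher-KPP transition fronts, \emph{Arch. Ration. Mech. Anal.} 203 (2012), 217--246.

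\bibitem{NR} J. Nolen and L. Ryzhik, Traveling waves in a one-dimensional heterogeneous medium, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 1021--1047.

\bibitem{WZ} M. Wang and L. Zhang, Spectral bounds of cooperative nonlocal dispersal systems: monotonicity, domain limits, and applications, arXiv:2611.33573.

\bibitem{Wu} W. B. Wu, Nonlinear system theory: another look at dependence, \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 14150--14154.

\bibitem{ZZLD} M. Zhao, Y. Zhang, W.-T. Li and Y. Du, The dynamics of a degenerate epidemic model with nonlocal diffusion and free boundaries, \emph{J. Differential Equations} 269 (2020), 3347--3386.

\end{thebibliography}

\end{document}
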